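\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\J{\mathcal{J}}
\newcommand\OO{\mathcal{O}}
\newcommand\Q{\mathcal{Q}}
\newcommand\FE{\mathsf{FE}}
\newcommand\BFE{\mathsf{BFE}}
\newcommand\ftro{\mathcal{L}^{\mathrm{fast}}_s}
\newcommand\oh{\mathrm{O}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title[Period functions and funnel forms]{Period functions and funnel forms for Hecke triangle groups of infinite covolume: a direct proof}
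\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and Pohl proved that the funnel forms of a Hecke triangle group of infinite covolume, and the resonant and cuspidal ones among them, correspond to eigenfunctions of transfer operators. We give a short, self-contained proof that uses no cohomology. It expresses the funnel form by a closed formula and applies to every spectral parameter with positive real part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivational background}

The Maass cusp forms of the modular group correspond to eigenfunctions of Mayer's transfer operator~\cite{Ma}, and to solutions of a three-term functional equation, called period functions. This is due to Lewis--Zagier~\cite{LZ}, Bruggeman~\cite{Br} and Chang--Mayer~\cite{CM}. For many other cofinite Fuchsian groups, M\"oller--Pohl~\cite{MP} and Pohl~\cite{Po12} obtained such correspondences from the description of cusp forms by parabolic cohomology given by Bruggeman--Lewis--Zagier~\cite{BLZ15}.

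Bruggeman and Pohl~\cite{BP} extended this theory to the Hecke triangle groups of infinite covolume, using the transfer operators of~\cite{Po15}. Their passage from a period function to a Laplace eigenfunction has several stages. The period function yields a cocycle with values in semi-analytic vectors. This cocycle is extended to a tessellation, transferred to a sheaf of boundary germs, lifted to cochains with controlled singularities, and evaluated on cycles that exhaust the hyperbolic plane. Several of these steps, and the analysis of the cusp, rest on~\cite{BLZ13,BLZ15}. We know of no other proof of their theorems. The recent work~\cite{BCMP} on cofinite groups in rank one also proceeds through cohomology and boundary germs.

\subsection*{Aim of this article}

We show that for Hecke triangle groups of infinite covolume a single contour integral can replace this construction. We begin with the definitions, which are those of~\cite{BP}.

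Fix $\lambda>2$, and let $\Gamma$ be the group generated by $Sz=-1/z$ and $Tz=z+\lambda$, acting on the upper half plane $\uhp=\{z=x+iy : y>0\}$. Let $\Omega\subset\RR$ be the complement of its limit set in $\RR\cup\{\infty\}$. We write $\E_s(\uhp)$ for the space of all solutions of
\[
 -y^2(u_{xx}+u_{yy})=s(1-s)u
\]
on $\uhp$. A \emph{funnel form} is a $\Gamma$-invariant $u\in\E_s(\uhp)$ such that $y^{-s}u$ extends real-analytically across $\Omega$. It is \emph{resonant} if
\begin{equation}\label{eq:resonant}
 u(z)=p\,y^{1-s}+\oh(e^{-cy})\qquad(y\to\infty)
\end{equation}
for some $p\in\CC$ and $c>0$, and \emph{cuspidal} if this holds with $p=0$. The three spaces are denoted by $\A_s\supseteq\A_s^1\supseteq\A_s^0$.

For an open interval $I\subseteq\RR$ put $\CC_I\coloneqq(\CC\smallsetminus\RR)\cup I$. A \emph{period function} is a pair $f=(f_1,f_2)$ of holomorphic functions on $\CC_{(-1,\infty)}$ and $\CC_{(-\infty,1)}$, respectively, that is fixed by the slow transfer operator. With $F\coloneqq f_1+f_2$ this means
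\begin{equation}\label{eq:slow}
\begin{aligned}
 f_1(t)&=f_1(t+\lambda)+(\lambda+t)^{-2s}F\Bigl(\frac{-1}{\lambda+t}\Bigr),\\
 f_2(t)&=f_2(t-\lambda)+(\lambda-t)^{-2s}F\Bigl(\frac{1}{\lambda-t}\Bigr).
\end{aligned}
\end{equation}
Let $\FE_s^\omega(\CC)$ be the space of period functions, and $\BFE_s^\omega(\CC)$ the subspace of pairs $(-b,b)$ with $b$ entire and $\lambda$-periodic. The \emph{fast transfer operator} is
\begin{equation}\label{eq:fast}
 \ftro f(t)=\Bigl(\sum_{n\ge1}(n\lambda+t)^{-2s}F\bigl(\tfrac{-1}{n\lambda+t}\bigr),\
 \sum_{n\ge1}(n\lambda-t)^{-2s}F\bigl(\tfrac{1}{n\lambda-t}\bigr)\Bigr).
\end{equation}
The series converge for $\Rea s>\frac12$, and for $\Rea s>0$ if $F(0)=0$. In general they are defined for $\Rea s>0$, $s\ne\frac12$, by analytic continuation in $s$ with $f$ and $t$ fixed. We set
\begin{align*}
 \FE_s^{\omega,1}(\CC)&\coloneqq\{f\in\FE_s^\omega(\CC) : f=\ftro f\}\qquad(s\neq\tfrac12),\\
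 \FE_s^{\omega,0}(\CC)&\coloneqq\{f\in\FE_s^\omega(\CC) : F(0)=0,\ f=\ftro f\}.
\end{align*}
Finally, we need the kernel $R(t;z)\coloneqq y/|z-t|^2$, for $t\in\RR$, and the Green's form
\[
 \{u,v\}\coloneqq(u_yv-uv_y)\,dx+(uv_x-u_xv)\,dy .
\]

\begin{mainthm}\label{thmA}
Let $\Rea s>0$. For $f\in\FE_s^\omega(\CC)$ and $z\in\uhp$ put
\[
 w_f(z)\coloneqq\frac{y^{1-s}}{2\pi i}\int_{\bar z}^{z}(f_1+f_2)(\zeta)\,\bigl((\zeta-z)(\zeta-\bar z)\bigr)^{s-1}\,d\zeta ,
\]
where the path consists of the segments from $\bar z$ to $0$ and from $0$ to $z$. Then
\[
 (A_sf)(z)\coloneqq w_f(z)+w_f(-1/z)
\]
defines a surjective linear map $A_s\colon\FE_s^\omega(\CC)\to\A_s$ with kernel $\BFE_s^\omega(\CC)$. Moreover,
\begin{equation}\label{eq:inverse}
 f_1(t)+f_2(t)=\int_{-1}^{1}\bigl\{A_sf,R(t;\cdot)^s\bigr\}\qquad(-1<t<1),
\end{equation}
where the integral is taken along the unit semicircle in $\uhp$.
\end{mainthm}

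\begin{mainthm}\label{thmB}
Let $\Rea s>0$.
\begin{enumerate}[{\rm (i)}]
\item If $s\ne\frac12$, then $A_s$ restricts to a bijection $\FE_s^{\omega,1}(\CC)\to\A_s^1$.
\item For every such $s$, including $s=\frac12$, it restricts to a bijection $\FE_s^{\omega,0}(\CC)\to\A_s^0$.
\end{enumerate}
\end{mainthm}

Even and odd objects are defined by the involutions $\J f(t)\coloneqq(f_2(-t),f_1(-t))$ and $\J u(z)\coloneqq u(-\bar z)$.

\begin{mainthm}\label{thmC}
We have $A_s\J=\J A_s$. The isomorphisms given by Theorems~\ref{thmA} and~\ref{thmB} therefore restrict to isomorphisms of the even parts and of the odd parts.
\end{mainthm}

Theorems~\ref{thmA} and~\ref{thmB} contain the main results of~\cite{BP}, which carry the same letters there. They are stated in~\cite{BP} for $0<\Rea s<1$, with $s\ne\frac12$ in Theorem~A. The wider range requires almost no additional work. Theorem~\ref{thmC} is the part of \cite[Theorem~C]{BP} that concerns period functions and funnel forms. We do not reprove the statements of~\cite{BP} about the intermediate cohomology spaces; see Section~\ref{sec:complements}.

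The tools we use are known. The integral defining $w_f$ is, up to a constant, the transverse Poisson transform of Bruggeman--Lewis--Zagier~\cite{BLZ13}. In the form~\eqref{eq:laplace} it is classical in generalized axially symmetric potential theory~\cite{We,Er}. Integrals of $\{u,R(t;\cdot)^s\}$ were introduced in~\cite{LZ}, and their evaluation across a funnel is \cite[Lemma~13.3]{BP}. The regularized sums in Section~\ref{sec:four} are the one-sided averages of~\cite{BLZ15}, where they also serve to detect growth at a cusp. Our four-term equation~\eqref{eq:four} is analogous to the periodicity of $\psi(z)+z^{-2s}\psi(-1/z)$ for the period functions $\psi$ of~\cite{LZ}; a different four-term equation occurs in~\cite{BM}. We prove everything we need about these tools. The new step is to apply the transform on all of~$\uhp$, instead of on germs, and to the single function $f_1+f_2$.

Section~\ref{sec:prelim} fixes the notation and recalls the textbook facts that we use. Section~\ref{sec:boundary} contains three lemmas on eigenfunctions. In Sections~\ref{sec:four} and~\ref{sec:funnel} we identify both sides of Theorem~\ref{thmA} with the solutions of the four-term equation. Section~\ref{sec:cusp} treats the cusp, and Section~\ref{sec:proofs} completes the proofs.

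\section{Preliminaries, and an intuition}\label{sec:prelim}

\subsection{Notations}
Throughout, $\sigma\coloneqq\Rea s>0$ and $\mu\coloneqq\lambda-1>1$. Powers are principal values unless we say otherwise. Estimates as $y\to\infty$ are uniform in~$x$. We write $\OO$ for the space of holomorphic functions on $\CC_{(-\mu,\mu)}$. The constants
\begin{align*}
 \beta&\coloneqq\int_{-1}^1(1-r^2)^{s-1}dr=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)},\\
 \kappa&\coloneqq2s\int_0^\pi(\sin\vartheta)^{2s}d\vartheta=\frac{2\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s)}
\end{align*}
satisfy $\beta\kappa=2\pi$.

\subsection{Ordinary points}
The group $\Gamma$ has the fundamental polygon $\{0<x<\lambda,\ |z|>1,\ |z-\lambda|>1\}$, whose only free side is $[1,\mu]$. Hence $\Omega=\Gamma\,[1,\mu]$; see \cite[Chapters~9 and~10]{Be}. The set
\[
 \Omega_0\coloneqq\{t\in\RR : 1/\mu<|t|<\mu\}
\]
therefore satisfies
\begin{equation}\label{eq:omega}
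 \overline{\Omega_0}\subseteq\Omega=\Gamma\,\Omega_0 .
\end{equation}
Indeed, $\overline{\Omega_0}$ is the union of $[1,\mu]$, $T^{-1}[1,\mu]$ and their images under~$S$. Conversely, $[1,\mu]=[1,\frac\lambda2]\cup T[-\frac\lambda2,-1]$ and $\frac\lambda2<\mu$.

\subsection{Fourier expansion}
Put $k_n\coloneqq2\pi n/\lambda$ and
\begin{equation}\label{eq:es}
 e_s(y)\coloneqq\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\lambda\,\Gamma(s)}\,y^{1-s}\quad(s\ne\tfrac12),
 \qquad e_{1/2}(y)\coloneqq-\frac2\lambda\,y^{1/2}\log y .
\end{equation}
By separation of variables, the constant Fourier term of a $\lambda$-periodic element of $\E_s(\uhp)$ is a linear combination of $y^s$ and $e_s(y)$. For $n\ne0$, the coefficient of $e^{ik_nx}$ is a combination of $\sqrt y\,I_{s-1/2}(|k_n|y)$ and $\sqrt y\,K_{s-1/2}(|k_n|y)$. The Bessel functions satisfy \cite[10.40.1, 10.40.2, 10.32.2]{NIST}
\begin{gather}
 I_{s-1/2}(X)\sim\frac{e^X}{\sqrt{2\pi X}},\qquad K_{s-1/2}(X)\sim\sqrt{\frac{\pi}{2X}}\,e^{-X}\qquad(X\to\infty),\label{eq:besselasy}\\
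 I_{s-1/2}(X)=\frac{(X/2)^{s-1/2}}{\sqrt\pi\,\Gamma(s)}\int_{-1}^1e^{\pm Xr}(1-r^2)^{s-1}dr\qquad(X>0).\label{eq:besselint}
\end{gather}

\begin{lem}\label{lem:fourier}
\begin{enumerate}[{\rm (i)}]
\item If $a\,y^s+a'e_s(y)=\oh(y^{-\sigma})$ as $y\to\infty$, then $a=a'=0$.
\item If $E\in\E_s(\uhp)$ is $\lambda$-periodic and $\oh(y^{-\sigma})$ as $y\to\infty$, then $E=\oh(e^{-2\pi y/\lambda})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\sigma\ne\frac12$, the growth exponents $\sigma$ and $1-\sigma$ are distinct and exceed~$-\sigma$. If $\sigma=\frac12$, a nontrivial combination is $y^{1/2}$ times a nonzero periodic or affine function of $\log y$.

(ii) By (i) and~\eqref{eq:besselasy}, only $K$-Bessel terms occur in the Fourier series of~$E$. At a large fixed height $y_0$ they are bounded uniformly in~$n$. By~\eqref{eq:besselasy}, the $n$-th term is then $\oh(e^{-|k_n|(y-y_0)})$ for $y\ge y_0$, uniformly in $n$. Now sum over $n\neq0$.
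\end{proof}

\subsection{An intuition}
This paragraph is not used in the proofs. For a funnel form $u$, the function $y^{-s}u$ behaves much like a holomorphic function with singularities on the limit set. The unit circle avoids the limit set because $\lambda>2$. One therefore expects a unique Laurent decomposition $u=w+v$, with $w$ regular inside the circle and $v$ regular outside. As $S$ interchanges the two sides, $S$-invariance should mean $v=w\circ S$. The function $f_1+f_2$ is, up to a constant, the boundary value of~$w$, and $T$-invariance of $u$ is a functional equation for it.

\section{Eigenfunctions and their boundary functions}\label{sec:boundary}

Elements of $\E_s(\uhp)$ are real-analytic, by ellipticity. We call $u\in\E_s(\uhp)$ \emph{regular} at $t\in\RR$ if $\hat u\coloneqq y^{-s}u$ extends real-analytically to a disk centered at~$t$. Such extensions agree on overlaps. So a funnel form is a $\Gamma$-invariant element of $\E_s(\uhp)$ that is regular at each point of~$\Omega$. At regular points we define the \emph{boundary function} $\rho u(t)\coloneqq\hat u(t)$.

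Let $gz=(az+b)/(cz+d)$ with real coefficients and $ad-bc=1$, and let $t,gt\in\RR$. Since $\Ima gz=y/|cz+d|^2$, if $u$ is regular at $gt$, then $u\circ g$ is regular at $t$ and
\begin{equation}\label{eq:equiv}
 \rho(u\circ g)(t)=|ct+d|^{-2s}\,\rho u(gt).
\end{equation}
In terms of $\hat u$, the eigenvalue equation reads
\begin{equation}\label{eq:gasp}
 y\,(\hat u_{xx}+\hat u_{yy})+2s\,\hat u_y=0 .
\end{equation}
We now prove a uniqueness statement, an existence statement, and a substitute for Cauchy's integral formula.

\begin{lem}\label{lem:unique}
If $u\in\E_s(\uhp)$ is regular on a nonempty open interval and $\rho u$ vanishes there, then $u=0$.
\end{lem}

\begin{proof}
Near a point of the interval write $\hat u=\sum_{n\ge0}a_n(x)y^n$, and put $a_{-1}=0$. By~\eqref{eq:gasp} we have $n(n-1+2s)\,a_n=-a_{n-2}''$ for $n\geq1$. As $a_0=0$, all $a_n$ vanish. So $u$ vanishes on an open set, and hence on~$\uhp$.
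\end{proof}

Put $q(\zeta,z)\coloneqq(\zeta-z)(\zeta-\bar z)=(\zeta-x)^2+y^2$, which has positive real part for $|\Ima\zeta|<y$. For $\varphi\in\OO$ and $z\in\uhp$ let
\[
 P\varphi(z)\coloneqq\frac{y^{1-s}}{i\beta}\int_{\bar z}^z\varphi(\zeta)\,q(\zeta,z)^{s-1}\,d\zeta ,
\]
with the same path as in Theorem~\ref{thmA}.

\begin{lem}\label{lem:exist}
For $\varphi\in\OO$, the function $P\varphi$ lies in $\E_s(\uhp)$ and is regular on $(-\mu,\mu)$ with boundary function $\varphi$. For $|x|<\mu$ we have
\begin{equation}\label{eq:laplace}
 y^{-s}P\varphi(z)=\frac1\beta\int_{-1}^1\varphi(x+iyr)\,(1-r^2)^{s-1}\,dr .
\end{equation}
\end{lem}

\begin{proof}
The integral from $0$ to $z$ equals
\[
 z\int_0^1\varphi(rz)\,\bigl(|z|^2-rz^2\bigr)^{s-1}(1-r)^{s-1}\,dr .
\]
Here $\Rea(|z|^2-rz^2)\ge y^2$. So the factor in front of $(1-r)^{s-1}$ is real-analytic in $(z,r)$ on a neighborhood of $\uhp\times[0,1]$, and the integral is real-analytic in~$z$. The same holds for the other segment. Thus $P\varphi$ is real-analytic on $\uhp$.

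If $|x|<\mu$, the triangle with vertices $\bar z,0,z$ lies in $\CC_{(-\mu,\mu)}$. The singularities at $z$ and $\bar z$ are integrable, so by Cauchy's theorem we may integrate along $\zeta=x+iyr$ instead. This gives~\eqref{eq:laplace}.

The right-hand side of~\eqref{eq:laplace}, say $H$, is real-analytic on the whole strip $\{z\in\CC : |x|<\mu\}$ and equals $\varphi(x)$ for $y=0$. Integration by parts gives
\begin{align*}
 2s\,H_y&=\frac{i}{\beta}\int_{-1}^1\varphi'(x+iyr)\,2sr(1-r^2)^{s-1}\,dr\\
 &=-\frac y\beta\int_{-1}^1\varphi''(x+iyr)\,(1-r^2)^s\,dr=-y\,(H_{xx}+H_{yy}).
\end{align*}
This is~\eqref{eq:gasp}. So $P\varphi$ satisfies the eigenvalue equation for $|x|<\mu$, and by real-analyticity on all of~$\uhp$.
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $u\in\E_s(\uhp)$ be regular on $\Omega$. For $t\in\RR$ put $\omega_t\coloneqq\{u,R(t;\cdot)^s\}$, and let $\xi,\eta\in\Omega\smallsetminus\{t\}$.
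\begin{enumerate}[{\rm (i)}]
\item The integral $\int_\xi^\eta\omega_t$ has the same value along all piecewise smooth paths from $\xi$ to $\eta$ in $(\uhp\cup\Omega)\smallsetminus\{t\}$.
\item Suppose that $\xi<\eta$ and $[\xi,\eta]\subseteq\Omega$. Then this value is $\kappa\,\rho u(t)$ if $\xi<t<\eta$, and $0$ otherwise.
\item The function $t\mapsto\int_{-\mu}^\mu\omega_t$ on $(-\mu,\mu)$ extends to an element of $\OO$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $R(t;z)^s=\bigl(\Ima\frac1{t-z}\bigr)^s$ lies in $\E_s(\uhp)$, so $\omega_t$ is closed on~$\uhp$. With $q=q(t,z)=|z-t|^2$ we have
\begin{equation}\label{eq:form}
 \omega_t=y^{2s}q^{-s}\Bigl(\hat u_y\,dx-\hat u_x\,dy+2s\,\hat u\,\frac{y\,dx-(x-t)\,dy}{q}\Bigr).
\end{equation}
Hence $\omega_t$ extends continuously to $(\uhp\cup\Omega)\smallsetminus\{t\}$ and vanishes at the real points of this set.

(i) A loop in this set, translated by $i\varepsilon$, lies in $\uhp$, where its integral vanishes. Let $\varepsilon\downarrow0$.

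(ii) Integrate along the real axis. If $\xi<t<\eta$, avoid $t$ by the semicircle $z=t+\varepsilon e^{i\vartheta}$, with $\vartheta$ running from $\pi$ to~$0$. Only the semicircle contributes, and on it
\[
 \omega_t=-(\sin\vartheta)^{2s}\bigl(2s\,\rho u(t)+\oh(\varepsilon)\bigr)\,d\vartheta .
\]
Again let $\varepsilon\downarrow0$.

(iii) The map $m(t)=(\mu+t)/(\mu-t)$ sends $\CC_{(-\mu,\mu)}$ biholomorphically onto $\CC\smallsetminus(-\infty,0]$. For $0<\alpha<\pi$, integrate along the circular arc $\gamma=\{\arg m=\alpha\}\cup\{\pm\mu\}$, and put $D=\{|\arg m|<\alpha\}$. The domain $D$ meets neither $\gamma$ nor its complex conjugate, so $q$ has no zero on the simply connected set $D\times\gamma$. Thus $q$ has a continuous logarithm there that is real for real~$t$. With this branch, \eqref{eq:form} is continuous on $D\times\gamma$ and holomorphic in $t$, and the integral extends holomorphically to~$D$. These domains exhaust $\CC_{(-\mu,\mu)}$ as $\alpha\uparrow\pi$.
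\end{proof}

\section{Period functions and a four-term equation}\label{sec:four}

In this section we express all conditions on a period function in terms of $f_1+f_2$. For $F\in\OO$ and real $t$ with $|t|>1/\mu$ put
\[
 F^*(t)\coloneqq|t|^{-2s}F(-1/t).
\]
Its restrictions to the two half-lines have the holomorphic extensions $F^*_\pm(t)\coloneqq(\pm t)^{-2s}F(-1/t)$, defined on $\CC_{(1/\mu,\infty)}$ and $\CC_{(-\infty,-1/\mu)}$, respectively. Let $\Q_s$ be the space of all $F\in\OO$ that satisfy the \emph{four-term equation}
\begin{equation}\label{eq:four}
 F(t)+F^*(t)=F(t-\lambda)+F^*(t-\lambda)\qquad(1<t<\mu).
\end{equation}
Both $t$ and $t-\lambda$ lie in $\Omega_0$ here.

\subsection{One-sided sums}
Put $\ell(X)\coloneqq X^{1-2s}/(1-2s)$ if $s\ne\frac12$, and $\ell(X)\coloneqq\log 2X$ if $s=\frac12$. In both cases $\ell'(X)=X^{-2s}$. For $F\in\OO$ define
\begin{equation}\label{eq:L}
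 L_\pm F(t)\coloneqq\lim_{N\to\infty}\Bigl(\sum_{n=1}^NF_\pm^*(t\pm n\lambda)-\frac{F(0)}{\lambda}\,\ell(N\lambda)\Bigr).
\end{equation}
The $n$-th summand and the $n$-th increment of the subtracted term are both $F(0)(n\lambda)^{-2s}+\oh(n^{-2\sigma-1})$. So the limits exist locally uniformly on $\CC_{(-\mu,\infty)}$ and $\CC_{(-\infty,\mu)}$, respectively. By telescoping, $(g_1,g_2)=(L_+F,L_-F)$ satisfies
\begin{equation}\label{eq:diff}
 g_1(t)-g_1(t+\lambda)=F_+^*(t+\lambda),\qquad g_2(t)-g_2(t-\lambda)=F_-^*(t-\lambda)
\end{equation}
on these domains.

For fixed $F$ and $t$, the convergence in~\eqref{eq:L} is also locally uniform in $s\neq\frac12$. The subtracted term tends to $0$ if $\sigma>\frac12$ or $F(0)=0$. Hence $(L_+F,L_-F)$ equals the right-hand side of~\eqref{eq:fast} whenever the latter is defined. We set
\[
 b_F\coloneqq F-L_+F-L_-F\in\OO .
\]

\subsection{The sum of the components}

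\begin{prop}\label{prop:sum}
\begin{enumerate}[{\rm (i)}]
\item For $F\in\Q_s$, the function $b_F$ extends to an entire $\lambda$-periodic function.
\item The map $f\mapsto f_1+f_2$ is a surjection $\FE_s^\omega(\CC)\to\Q_s$ with kernel $\BFE_s^\omega(\CC)$.
\item It restricts to bijections
\begin{align*}
 \FE_s^{\omega,1}(\CC)&\to\{F\in\Q_s : b_F=0\}\qquad(s\ne\tfrac12),\\
 \FE_s^{\omega,0}(\CC)&\to\{F\in\Q_s : b_F=0,\ F(0)=0\}.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
For any solution of~\eqref{eq:diff}, the sum $G=g_1+g_2$ satisfies
\begin{equation}\label{eq:G}
 G(t)+F^*(t)=G(t-\lambda)+F^*(t-\lambda)\qquad(1<t<\mu),
\end{equation}
because both sides equal $g_1(t-\lambda)+g_2(t)$.

(i) Take $G=L_+F+L_-F$ and subtract~\eqref{eq:G} from~\eqref{eq:four}. This gives $b_F(t)=b_F(t-\lambda)$ for $1<t<\mu$. Since $b_F$ is holomorphic on the strip $|\Rea t|<\mu$, whose width exceeds $\lambda$, the claim follows from the identity theorem.

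(ii) Let $f\in\FE_s^\omega(\CC)$. The right-hand sides of~\eqref{eq:slow} are holomorphic on $\CC_{(-\mu,\infty)}$ and $\CC_{(-\infty,\mu)}$, so they extend $f_1$ and $f_2$ to these domains. Thus $F=f_1+f_2$ lies in $\OO$, and $f$ solves~\eqref{eq:diff}. Now~\eqref{eq:G}, with $G=F$, shows that $F\in\Q_s$.

If $F=0$, then $-f_1$ and $f_2$ glue to an entire function, which is $\lambda$-periodic by~\eqref{eq:slow}. So the kernel is $\BFE_s^\omega(\CC)$. For any $F\in\Q_s$, the pair
\begin{equation}\label{eq:preimage}
 f=(L_+F+b_F,\ L_-F)
\end{equation}
has sum $F$ and, by (i), solves~\eqref{eq:diff}. It is therefore a period function.

(iii) The equation $f=\ftro f$ says that $f=(L_+F,L_-F)$. It implies that $f$ is determined by $F$ and that $b_F=0$. Conversely, if $b_F=0$, then the pair~\eqref{eq:preimage} satisfies this equation.
\end{proof}

\section{From the four-term equation to funnel forms}\label{sec:funnel}

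For $F\in\OO$ we set
\[
 UF\coloneqq PF+(PF)\circ S\in\E_s(\uhp).
\]

\begin{prop}\label{prop:funnel}
The map $U$ is an isomorphism $\Q_s\to\A_s$. For $F\in\Q_s$ we have
\begin{equation}\label{eq:Finv}
 \kappa\,F(t)=\int_{-1}^1\bigl\{UF,R(t;\cdot)^s\bigr\}\qquad(-1<t<1).
\end{equation}
\end{prop}

\begin{proof}
For every $F\in\OO$ the function $UF$ is $S$-invariant. By Lemma~\ref{lem:exist} and~\eqref{eq:equiv} it is regular on $\Omega_0$, with
\begin{equation}\label{eq:bdry}
 \rho(UF)=F+F^*\qquad\text{on }\Omega_0 .
\end{equation}

\emph{The image consists of funnel forms.} Let $F\in\Q_s$. By~\eqref{eq:four} and~\eqref{eq:bdry}, the boundary function of $UF-(UF)\circ T^{-1}$ vanishes on $(1,\mu)$. Lemma~\ref{lem:unique} shows that $UF$ is $T$-invariant, and hence $\Gamma$-invariant. By~\eqref{eq:omega} and~\eqref{eq:equiv} it is regular on~$\Omega$.

\emph{Injectivity.} Suppose that $UF=0$. By~\eqref{eq:bdry} and the identity theorem, $F=-F_+^*$ on $\CC_{(1/\mu,\mu)}$ and $F=-F^*_-$ on $\CC_{(-\mu,-1/\mu)}$. These equations extend $F$ to an entire function that is $\oh(|t|^{-2\sigma})$ as $|t|\to\infty$. By Liouville's theorem, $F=0$.

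\emph{Surjectivity.} Let $u\in\A_s$. By Lemma~\ref{lem:cauchy}(iii) there is $F\in\OO$ with
\[
 \kappa\,F(t)=\int_{-\mu}^\mu\omega_t\qquad(-\mu<t<\mu).
\]
The Green's form commutes with holomorphic changes of variable, as one sees from $\{u,v\}=i(u_zv-uv_z)\,dz-i(u_{\bar z}v-uv_{\bar z})\,d\bar z$. Further, $u\circ S=u$ and $R(-1/t;Sz)=t^2R(t;z)$. So the pullback of $\omega_{-1/t}$ under $S$ is $|t|^{2s}\omega_t$. For $t\in\Omega_0$ this gives
\[
 \kappa\,F^*(t)=|t|^{-2s}\int_{-\mu}^{\mu}\omega_{-1/t}=\int_{1/\mu}^{-1/\mu}\omega_t .
\]
By~\eqref{eq:omega} and Lemma~\ref{lem:cauchy}(i) and (ii), it follows that
\[
 \kappa\,(F+F^*)(t)=\int_{-\mu}^{-1/\mu}\omega_t+\int_{1/\mu}^{\mu}\omega_t=\kappa\,\rho u(t)\qquad(t\in\Omega_0).
\]
Since $u$ is $T$-invariant, $F$ satisfies~\eqref{eq:four}. By~\eqref{eq:bdry} and Lemma~\ref{lem:unique}, $UF=u$.

For $|t|<1$, the integrals of $\omega_t$ from $-\mu$ to $-1$ and from $1$ to $\mu$ vanish by Lemma~\ref{lem:cauchy}(ii). As $U$ is injective, this proves~\eqref{eq:Finv} for all $F\in\Q_s$.
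\end{proof}

\section{Behavior at the cusp}\label{sec:cusp}

We now show that $b_F$ and $F(0)$ account for all Fourier terms of $UF$ that do not decay exponentially.

\begin{prop}\label{prop:cusp}
Let $F\in\Q_s$, and write $b_F(t)=\sum_{n\in\ZZ}b_ne^{ik_nt}$. Then
\begin{equation}\label{eq:cusp}
 UF(z)=Pb_F(z)+F(0)\,e_s(y)+\oh(e^{-2\pi y/\lambda})\qquad(y\to\infty),
\end{equation}
and
\begin{equation}\label{eq:Pb}
 Pb_F(z)=b_0\,y^s+\Gamma(s+\tfrac12)\sum_{n\ne0}b_n\Bigl(\frac{|k_n|}2\Bigr)^{\frac12-s}\sqrt y\,I_{s-1/2}(|k_n|y)\,e^{ik_nx}.
\end{equation}
\end{prop}

\begin{proof}
Since $b_F$ is entire, both sides of~\eqref{eq:laplace} with $\varphi=b_F$ are real-analytic on $\uhp$, so they agree for all~$x$. The Fourier series of $b_F$ converges locally uniformly on~$\CC$. Inserting it and using~\eqref{eq:besselint}, we obtain~\eqref{eq:Pb}.

Thus $UF-Pb_F-F(0)e_s$ is a $\lambda$-periodic element of $\E_s(\uhp)$. By Lemma~\ref{lem:fourier}(ii) it suffices to show that it is $\oh(y^{-\sigma})$ for $|x|\le\lambda/2$ and $y\ge2\lambda$.

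Put $v\coloneqq(PF)\circ S$. For $n\ge1$, the function $v(\cdot\pm n\lambda)$ is regular on $(-\mu,\mu)$, with boundary function $F^*_\pm(\cdot\pm n\lambda)\in\OO$. By Lemmas~\ref{lem:unique} and~\ref{lem:exist}, it is the image of that function under~$P$. Likewise $P1=y^s$. We apply $P$ to $F-b_F=L_+F+L_-F$ and add $v$. As~\eqref{eq:L} converges uniformly on the vertical segment from $\bar z$ to~$z$, formula~\eqref{eq:laplace} yields
\begin{equation}\label{eq:images}
 UF(z)-Pb_F(z)=\lim_{N\to\infty}\Bigl(\sum_{|n|\le N}v(z+n\lambda)-\frac{2F(0)}\lambda\,\ell(N\lambda)\,y^s\Bigr).
\end{equation}

We compare this sum with an integral. By~\eqref{eq:laplace}, $y^{-s}PF$ extends smoothly to a neighborhood of the closed unit disk, with value $F(0)$ at~$0$. Hence
\[
 \hat v(z')=F(0)\,|z'|^{-2s}+\oh\bigl(|z'|^{-2\sigma-1}\bigr)\qquad(z'\in\uhp,\ |z'|\ge1).
\]
If $r\in\RR$ and $|r-n\lambda|\le\lambda/2$, then the distance between $z+n\lambda$ and $r+iy$ is at most $\lambda\le\frac12|r+iy|$. Therefore, uniformly in $n$, $r$ and $z$,
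\[
 y^{-s}v(z+n\lambda)=F(0)\,(r^2+y^2)^{-s}+\oh\bigl((r^2+y^2)^{-\sigma-1/2}\bigr).
\]
We average over these $r$ and sum over $n$. With $X=(N+\frac12)\lambda$ we get, uniformly in~$N$,
\begin{equation}\label{eq:sumint}
 \sum_{|n|\le N}v(z+n\lambda)=\frac{F(0)}\lambda\,y^s\int_{-X}^X\frac{dr}{(r^2+y^2)^{s}}+\oh(y^{-\sigma}).
\end{equation}

Finally, we have
\begin{equation}\label{eq:beta}
 \lim_{X\to\infty}\Bigl(\int_{-X}^X\frac{dr}{(r^2+y^2)^{s}}-2\ell(X)\Bigr)=\lambda\,y^{-s}e_s(y).
\end{equation}
For $\sigma>\frac12$ this is Euler's beta integral. The $X$-derivative of the bracket is $\oh(X^{-2\sigma-2})$, locally uniformly in $s$, so the identity extends by holomorphy to $\sigma>0$, $s\ne\frac12$. For $s=\frac12$ the bracket is $2\operatorname{arsinh}(X/y)-2\log2X$, which tends to $-2\log y$.

Since $\ell((N+\frac12)\lambda)-\ell(N\lambda)\to0$, formulas \eqref{eq:images}--\eqref{eq:beta} give $UF-Pb_F=F(0)e_s+\oh(y^{-\sigma})$, as required.
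\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec:proofs}

Since $\beta\kappa=2\pi$, we have
\[
 A_sf=\kappa^{-1}\,U(f_1+f_2).
\]

\begin{proof}[Proof of Theorem~\ref{thmA}]
Combine Proposition~\ref{prop:sum}(ii) with Proposition~\ref{prop:funnel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Propositions~\ref{prop:sum}(iii) and~\ref{prop:funnel}, it suffices to show for $F\in\Q_s$ that
\begin{align*}
 UF\in\A_s^1&\iff b_F=0\qquad(s\ne\tfrac12),\\
 UF\in\A_s^0&\iff b_F=0\text{ and }F(0)=0 .
\end{align*}
Both implications from right to left follow from~\eqref{eq:cusp}. Conversely, suppose that $UF$ satisfies~\eqref{eq:resonant}, and compare Fourier coefficients with~\eqref{eq:cusp} and~\eqref{eq:Pb}. As $I_{s-1/2}$ grows exponentially, $b_n=0$ for all $n\ne0$. The constant terms give
\[
 b_0\,y^s+F(0)\,e_s(y)-p\,y^{1-s}=\oh(y^{-\sigma}).
\]
If $s\neq\frac12$, then $y^{1-s}$ is a multiple of $e_s$, and Lemma~\ref{lem:fourier}(i) gives $b_0=0$. If $p=0$, the same lemma gives $b_0=F(0)=0$, also for $s=\frac12$.
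\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The involution $\J$ replaces $F=f_1+f_2$ by $\check F(t)\coloneqq F(-t)$. It interchanges the two equations in~\eqref{eq:slow} and commutes with~\eqref{eq:fast}, so it preserves all four spaces of period functions. The eigenfunctions $P\check F$ and $\J PF$ both have boundary function $\check F$ on $(-\mu,\mu)$, so they coincide by Lemma~\ref{lem:unique}. Since $z\mapsto-\bar z$ commutes with~$S$, we obtain $U\check F=\J UF$.
\end{proof}

\section{Complements and outlook}\label{sec:complements}

The map $A_s$ induces the same correspondence as the one in~\cite{BP}. In \cite[Chapter~V]{BP}, a period function is attached to $u\in\A_s$ by the integrals $f_1(t)=\int_{-1}^\infty\omega_t$ and $f_2(t)=-\int_1^\infty\omega_t$, regularized at the cusp. The regularization cancels in the sum, which is $\int_{-1}^1\omega_t$. By~\eqref{eq:inverse} and Proposition~\ref{prop:sum}(ii), this period function is a preimage of $u$ under~$A_s$.

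The cohomological interpretation of funnel forms, \cite[Theorem~D]{BP}, is of interest in its own right and is not proved here. It follows on combining Theorems~\ref{thmA} and~\ref{thmB} with \cite[Theorem~E]{BP}, which relates period functions to cohomology and whose proof needs neither tessellations nor boundary germs.

Our argument uses the funnel in an essential way. The set $\Omega_0$ is empty for $\lambda\le2$, so the proof does not cover cofinite Hecke triangle groups. The condition $\Rea s>0$ is used for the convergence of the integrals and sums and in the application of Liouville's theorem. We have not treated the parameters with $\Rea s\le0$.

\begin{thebibliography}{99}

\bibitem{Be} A.~Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Br} R.~Bruggeman, \emph{Automorphic forms, hyperfunction cohomology, and period functions}, J.~Reine Angew. Math. \textbf{492} (1997), 1--39.

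\bibitem{BCMP} R.~Bruggeman, Y.~Choie, R.~Miatello, and A.~Pohl, \emph{Cusp forms and parabolic cohomology classes for symmetric spaces of rank one}, arXiv:2605.02599.

\bibitem{BLZ13} R.~Bruggeman, J.~Lewis, and D.~Zagier, \emph{Function theory related to the group $\mathrm{PSL}_2(\RR)$}, in: From Fourier analysis and number theory to Radon transforms and geometry, Dev. Math. 28, Springer, 2013, 107--201.

\bibitem{BLZ15} R.~Bruggeman, J.~Lewis, and D.~Zagier, \emph{Period functions for Maass wave forms and cohomology}, Mem. Amer. Math. Soc. \textbf{237} (2015), no.~1118.

\bibitem{BM} R.~Bruggeman and T.~M\"uhlenbruch, \emph{Eigenfunctions of transfer operators and cohomology}, J.~Number Theory \textbf{129} (2009), 158--181.

\bibitem{BP} R.~Bruggeman and A.~Pohl, \emph{Eigenfunctions of transfer operators and automorphic forms for Hecke triangle groups of infinite covolume}, Mem. Amer. Math. Soc. \textbf{287} (2023), no.~1423; arXiv:1909.11432.

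\bibitem{CM} C.-H.~Chang and D.~Mayer, \emph{The transfer operator approach to Selberg's zeta function and modular and Maass wave forms for $\mathrm{PSL}(2,\ZZ)$}, in: Emerging applications of number theory, IMA Vol. Math. Appl. 109, Springer, 1999, 73--141.

\bibitem{Er} A.~Erd\'elyi, \emph{Singularities of generalized axially symmetric potentials}, Comm. Pure Appl. Math. \textbf{9} (1956), 403--414.

\bibitem{LZ} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms.~I}, Ann. of Math. (2) \textbf{153} (2001), 191--258.

\bibitem{Ma} D.~Mayer, \emph{The thermodynamic formalism approach to Selberg's zeta function for $\mathrm{PSL}(2,\ZZ)$}, Bull. Amer. Math. Soc. (N.S.) \textbf{25} (1991), 55--60.

\bibitem{MP} M.~M\"oller and A.~Pohl, \emph{Period functions for Hecke triangle groups, and the Selberg zeta function as a Fredholm determinant}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 247--283.

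\bibitem{NIST} F.~Olver, D.~Lozier, R.~Boisvert, and C.~Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem{Po12} A.~Pohl, \emph{A dynamical approach to Maass cusp forms}, J.~Mod. Dyn. \textbf{6} (2012), 563--596.

\bibitem{Po15} A.~Pohl, \emph{A thermodynamic formalism approach to the Selberg zeta function for Hecke triangle surfaces of infinite area}, Comm. Math. Phys. \textbf{337} (2015), 103--126.

\bibitem{We} A.~Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\end{thebibliography}

\end{document}
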